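\documentclass[12pt]{amsart}

\usepackage{amsfonts, amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\vp}{\varphi}
\newcommand{\dir}{\varinjlim}
\newcommand{\cl}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremprime}{Theorem \ref{main}$'$}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Orbit sums and tiling cohomology]{Orbit sums and the cohomology of
one-dimensional substitution tiling spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barge and Diamond expressed the first cohomology of a one-dimensional
substitution tiling space in terms of the transition matrix and a finite graph
of two-letter words. Their proof models the space as an inverse limit of
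complexes and deforms the bonding map. We give a direct proof that needs no
such model. Summing a function along the orbits of the fixed words of the
substitution maps the cohomology of the tiling space onto that of the graph,
and two identities between finite sums determine the kernel.
\end{abstract}

\maketitle

\section{Introduction}

The cohomology of a one-dimensional substitution tiling space is close to the
direct limit of the transposed transition matrix, but need not equal it.
Anderson and Putnam (\cite{ap}) computed it by enlarging the alphabet with
collared tiles. Barge and Diamond (\cite{bd}) found the exact discrepancy: one
divides the direct limit by $\Z^{k-1}$ and adds $\Z^l$, where $k$ and $l$
count the components and independent cycles of a finite graph. Their argument
was streamlined and extended to higher dimensions in \cite{bdhs}, which gives
the simplest version known to us. One builds a complex of tiles and
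transitions, proves that the tiling space is an inverse limit of copies of it,
and homotopes the bonding map so that it preserves the subcomplex of
transitions. One then takes the direct limit of the exact sequences of the
pair and identifies its terms.

The proof below dispenses with these steps. We regard a cohomology class as an
integer-valued function of finitely many letters, taken up to shifts. When
such a function is summed over a long substituted letter, the terms inside
depend only on that letter, and the few terms that cross its end see a fixed
word of the substitution. This observation yields $\Z^l$, and a telescoping
sum yields $\Z^{k-1}$. As in \cite{bd} and \cite{bdhs}, the one substantial
result quoted is Moss\'e's recognizability theorem.

Working with functions and summing them over towers is standard in the theory
of dimension groups (\cite{hps}, \cite{dhs}); Lemma \ref{auto} and the map
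$\iota$ below come from there. That theory also has other descriptions of the
group, such as Host's by two-letter words (see \cite{dp}) and that of
\cite{ep}. The closest predecessor of our approach is Kellendonk (\cite{kel}),
who proposed finding the kernel and cokernel of $\iota$ and did so for
substitutions that force their border, where the cokernel vanishes.
Coboundaries depending on one letter go back to Host (\cite{host}) and are
related to graphs of two-letter words in \cite{bce}. Asymptotic orbits are
used to augment the dimension group in \cite{ce}. The theorems, graphs and
examples in this note are those of \cite{bd}. What we add is the explicit
orbit sum (\ref{tau}) and the short proof that it permits.

\section{Notation and Terminology}

Let $\A = \{1, \ldots, d\}$, $d \geq 2$. A {\em substitution} $\vp$ assigns a
nonempty word $\vp(a)$, of length $|\vp(a)|$, to each $a \in \A$, and acts on
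words by concatenation. The $(i,j)$ entry of its {\em transition matrix} $A$
counts the letters $i$ in $\vp(j)$. A finite word is {\em allowed} if it
occurs in some $\vp^n(a)$. Let $W$ be the compact space of all
$x = \ldots x_{-1}.x_0x_1 \ldots$ whose finite subwords are allowed. It
carries the shift, $(\sigma x)_i = x_{i+1}$, and the map
$\vp(x) = \ldots \vp(x_{-1}).\vp(x_0)\vp(x_1) \ldots$, and
\begin{equation}\label{shift}
\vp^n(\sigma x) = \sigma^{|\vp^n(x_0)|}\vp^n(x).
\end{equation}
Throughout, $\vp$ is {\em primitive} (some power of $A$ is positive) and {\em
aperiodic} ($W$ is infinite). The {\em tiling space} $\T_\vp$ consists of the
tilings of $\R$ by labeled intervals, with one length for each letter, whose
labels spell a word of $W$. Rescaling the tiles identifies it with the mapping
torus $(W \times [0,1])/((x,1) \sim (\sigma x, 0))$.

Let $\cC$ be the group of continuous functions $W \to \Z$, that is, of
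functions depending on finitely many coordinates. Put
$$\partial h := h \circ \sigma - h, \qquad H := \cC/\partial \cC,$$
and write $[f]$ for the class of $f$ in $H$, so that
$[f \circ \sigma^i] = [f]$. We identify $\Z^d$ with the subgroup of $\cC$
consisting of the functions of $x_0$ alone. A {\em function of the past}
depends only on the $x_i$ with $i < 0$, and a {\em function of the future}
only on those with $i \geq 0$.

We quote three standard facts.

\begin{enumerate}
\item[(F1)] ({\em Minimality}, \cite{que}.) Each allowed word occurs in each
$x \in W$. Hence a $\sigma$-invariant locally constant function on $W$ is
constant.

\item[(F2)] ({\em Recognizability}, \cite{mos1}, \cite{mos2}; see also
\cite{bpr}.) Each point of $W$ equals $\sigma^i\vp(x)$ for exactly one pair
$(x,i)$ with $x \in W$ and $0 \leq i < |\vp(x_0)|$.

\item[(F3)] $\check{H}^1(\T_\vp) \simeq H$ (see \cite[\S 1.4.2]{dhs}).
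\end{enumerate}

\noindent The last holds for any homeomorphism of a Cantor set. It is the
Mayer-Vietoris sequence of the mapping torus, in which $\check{H}^0(W) = \cC$
and $\check{H}^1(W) = 0$.

\section{The orbit sum and its kernel}

Let $S$ be the bipartite graph with two vertices $a^-$ and $a^+$ for each
letter $a$ (its beginning and its end), and an edge $e_{ab}$ from $a^+$ to
$b^-$ for each allowed word $ab$. Each edge has the form
$e(x) := e_{x_{-1}x_0}$ for some $x \in W$. Define a graph map $g: S \to S$ by
sending $a^+$ to the end of the last letter of $\vp(a)$, and $a^-$ to the
beginning of its first letter. Then $e(\vp(x)) = g(e(x))$. The {\em eventual
range} of $g$ is the subgraph $ER := \bigcap_n g^n(S)$. We write $k$ for its
number of components and $l$ for the rank of the free group $H^1(ER)$; in
\cite{bd}, $l$ is called the {\em asymptotic cycle rank}.

\begin{example}\label{fib}
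For the Fibonacci substitution, $\vp(1) = 12$, $\vp(2) = 1$, the graph $S$ is
a path with consecutive edges $e_{12}, e_{11}, e_{21}$. The map $g$ sends
$e_{12}$ to $e_{21}$ and exchanges $e_{11}$ with $e_{21}$. Thus $k = 1$ and
$l = 0$.
\end{example}

The substitution acts on $\cC$ by summation over a substituted letter. Define
$R: \cC \to \cC$ by the case $n = 1$ of
\begin{equation}\label{R}
R^nf(x) = \sum_{0 \leq i < |\vp^n(x_0)|} f(\sigma^i\vp^n(x));
\end{equation}
the formula for general $n$ then follows from (\ref{shift}). For a function of
$x_0$ the sum counts letters, and for $\partial h$ it telescopes. Thus
\begin{equation}\label{rules}
Rv = A^tv \quad (v \in \Z^d), \qquad
R\,\partial h = \partial(h \circ \vp) \quad (h \in \cC).
\end{equation}

\begin{lemma}\label{auto}
$R$ induces an automorphism of $H$.
\end{lemma}

\begin{proof}
By (F2), the sets $Y_i := \{\sigma^i\vp(x) : |\vp(x_0)| > i\}$, $i \geq 0$,
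form a finite partition of $W$ into compact, hence open, sets, and
$\vp: W \to Y_0$ is a homeomorphism. For $u \in \cC$, let $Ju \in \cC$ equal
$u \circ \vp^{-1}$ on $Y_0$ and $0$ elsewhere. Then $RJu = u$, so $R$ is onto.
Also $JRf = \sum_i (f \cdot 1_{Y_i}) \circ \sigma^i$, so $[JRf] = [f]$ for all
$f$. If $Rf = \partial u$, then $f' := f - \partial Ju$ has $Rf' = 0$ by
(\ref{rules}), and so $[f] = [f'] = [JRf'] = 0$.
\end{proof}

We therefore have a homomorphism
$$\iota: \dir A^t \to H,$$
which sends a vector $v$ in the $n^{th}$ copy of $\Z^d$ to $R^{-n}[v]$. Its
cokernel will come from the cycles of $ER$, and its kernel from the
components. To see this, we realize the edges of $ER$ as points of $W$.

Passing to a power of $\vp$ changes none of $W$, $S$, $ER$ and $\dir A^t$.
Since a self-map of a finite set has an idempotent power, we may assume that
$$g^2 = g \quad \textrm{and} \quad |\vp(a)| \geq 2 \textrm{ for all } a.$$
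Then $ER = g(S)$. The words $\vp(x)$ and $\vp^2(x)$ agree in places $-1$ and
$0$, so $\vp^{n+1}(x)$ and $\vp^{n+2}(x)$ agree in places
$-2^n, \ldots, 2^n - 1$. Hence $\vp^n$ converges uniformly to a retraction
$\rho$ of $W$ onto the set $F$ of words fixed by $\vp$, and for each
$h \in \cC$,
\begin{equation}\label{limit}
h \circ \vp^n = h \circ \rho \quad \textrm{for all large } n.
\end{equation}
A word $z \in F$ has central block $\vp^n(z_{-1}).\vp^n(z_0)$ for every $n$,
so
\begin{equation}\label{halves}
\textrm{the past of $z \in F$ is determined by $z_{-1}$, and its future by
$z_0$.}
\end{equation}
Since $e(\rho(x)) = g(e(x))$, it follows that $e$ is a bijection from $F$ onto
the set of edges of $ER$, and that $\rho(x)$ depends only on $x_{-1}x_0$.

The restriction of $h \in \cC$ to $F$ is thus a $1$-cochain on $ER$. Let
$\cl{h} \in H^1(ER)$ be its class. Every edge runs from some $a^+$ to some
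$b^-$, so $\cl{h} = 0$ if and only if there are $\alpha, \beta: \A \to \Z$
with
\begin{equation}\label{split}
h(z) = \alpha(z_{-1}) + \beta(z_0) \quad \textrm{for all } z \in F.
\end{equation}
By (\ref{halves}), this holds for functions of the past and for functions of
the future. All but finitely many shifts of any $f \in \cC$ are of one of
these two kinds, so the {\em orbit sum}
\begin{equation}\label{tau}
\tau[f] := \sum_{i \in \Z} \cl{f \circ \sigma^i}
\end{equation}
has finitely many nonzero terms. It is unchanged when $f$ is shifted, and so
defines a homomorphism $\tau: H \to H^1(ER)$. For $v \in \Z^d$ every term
vanishes, and $\tau[v] = 0$. For a function $u$ of $x_{-1}x_0$ only the term
$i = 0$ remains, and $\tau[u] = \cl{u}$. Every cochain on $ER$ comes from such
a $u$, so $\tau$ is onto.

\begin{lemma}\label{image}
The image of $\iota$ is the kernel of $\tau$.
\end{lemma}

\begin{proof}
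By shifting, represent a given class by a function $f$ of $x_0 \ldots x_r$.
Put $s := \sum_{i=1}^{r} f \circ \sigma^{-i}$. The other shifts of $f$ are
functions of the past or of the future, so $\tau[f] = \cl{s}$.

Let $n$ be large. In (\ref{R}), all terms but the last $r$ read only letters
of $\vp^n(x_0)$, so their sum is a function $v_n$ of $x_0$. By (\ref{shift}),
the last $r$ terms add up to $s(\vp^n(\sigma x))$. With (\ref{limit}), this
gives
\begin{equation}\label{key}
R^n[f] = [v_n] + [s \circ \rho], \qquad v_n \in \Z^d.
\end{equation}

If $\cl{s} = 0$, then by (\ref{split}), $s \circ \rho$ is a function of
$x_{-1}$ plus a function of $x_0$. Shifting the first of these, we see that
$R^n[f]$ is represented in $\Z^d$. Thus $[f]$ is in the image of $\iota$.

Conversely, if $[f]$ is in the image of $\iota$, then $R^n[f]$ is represented
in $\Z^d$ for all large $n$, and (\ref{key}) gives $\tau[s \circ \rho] = 0$.
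But $s \circ \rho$ is a function of $x_{-1}x_0$ that agrees with $s$ on $F$,
so $\tau[s \circ \rho] = \cl{s} = \tau[f]$.
\end{proof}

We turn to the kernel of $\iota$. Let $S_1, \ldots, S_p$ be the components of
$S$, and let $\chi_i$ be the indicator function of $\{x : e(x) \in S_i\}$. The
edge $e(\sigma x)$ contains $x_0^+$ and the edge $e(x)$ contains $x_0^-$, so
$w_i := \partial\chi_i$ lies in $\Z^d$, with entries
$$w_i(a) = 1_{S_i}(a^+) - 1_{S_i}(a^-).$$
For each component $D$ of $ER$, let $\eta_D$ be the indicator function of
$\{x : g(e(x)) \in D\}$. This is a sum of some of the $\chi_i$. Let
$G \subseteq \Z^d$ be the group generated by the $\partial\eta_D$.

The $k$ functions $\eta_D$ are nonzero, have disjoint supports and add up to
$1$. By (F1), the kernel of $\partial$ consists of the constants, so
$G \simeq \Z^{k-1}$. Since $g^2 = g$, we have $\eta_D \circ \vp = \eta_D$, so
$A^t$ fixes $G$ pointwise by (\ref{rules}). We may therefore regard $G$ as a
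subgroup of $\dir A^t$.

\begin{lemma}\label{kernel}
The kernel of $\iota$ is $G$.
\end{lemma}

\begin{proof}
As $G \subseteq \partial\cC$, we have $\iota(G) = 0$. Conversely, an element
of the kernel is represented by some $v \in \Z^d$ with $v = \partial h$, where
$h$ is a function of $x_{-r} \ldots x_{r-1}$, say. Telescoping in each
direction gives
$$h(x) = h(\sigma^r x) - \sum_{i=0}^{r-1} v(x_i)
       = h(\sigma^{-r} x) + \sum_{i=-r}^{-1} v(x_i).$$
So $h$ is both a function of the future and a function of the past. By
(\ref{halves}), it takes the same value at two words of $F$ whose edges share
a vertex. Hence $h \circ \rho$ is an integer combination of the $\eta_D$. For
large $n$, (\ref{rules}) and (\ref{limit}) now give
$(A^t)^n v = \partial(h \circ \rho) \in G$.
\end{proof}

The theorem of Barge and Diamond (\cite[Theorem 4]{bd}) follows.

\begin{theorem}\label{main}
For every primitive aperiodic substitution $\vp$,
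$$\check{H}^1(\T_\vp) \simeq \Z^l \oplus (\dir A^t)/G,
\qquad G \simeq \Z^{k-1}.$$
\end{theorem}

\begin{proof}
By Lemmas \ref{image} and \ref{kernel} and the surjectivity of $\tau$, the
sequence
$$0 \to G \to \dir A^t \stackrel{\iota}{\to} H \stackrel{\tau}{\to} H^1(ER)
\to 0$$
is exact. Since $H^1(ER) \simeq \Z^l$ is free, $\tau$ splits. Now apply (F3).
\end{proof}

Note: The splitting is explicit. The $l$ edges $e_{ab}$ outside a spanning
forest of $ER$ give a basis of $H^1(ER)$. The indicator functions of the
corresponding sets $\{x : x_{-1}x_0 = ab\}$ are mapped to this basis by
$\tau$, and so generate the summand $\Z^l$.

The quotient by $G$ can be computed from a single matrix. This is the sharper
form of the result, \cite[Theorem 4$'$]{bd}. In its statement $\vp$ is the
original substitution, not a power.

\begin{theoremprime}
The vectors $w_1, \ldots, w_{p-1}$ extend to a basis of $\Z^d$. In any such
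basis $A^t$ has the form
$\left(\begin{smallmatrix} * & * \\ 0 & A_1 \end{smallmatrix}\right)$, with
$A_1$ square of size $d - p + 1$, and
$\check{H}^1(\T_\vp) \simeq \dir A_1 \oplus \Z^l$.
\end{theoremprime}

\begin{proof}
Suppose that $\sum_{i<p} c_iw_i \equiv 0$ modulo a prime. Then
$\sum_{i<p} c_i\chi_i$ is constant modulo that prime, by (F1). It vanishes
where $\chi_p = 1$, so all $c_i \equiv 0$. Integer vectors that are
independent modulo every prime extend to a basis, by the Smith normal form.

Let $B$ be the group generated by $w_1, \ldots, w_{p-1}$. It contains $w_p$,
since $\sum_i \chi_i = 1$. Each $\chi_i \circ \vp$ is a sum of some of the
$\chi_j$, because $g$ maps components into components. So $A^tB \subseteq B$
by (\ref{rules}). This gives the block form, with $A_1$ the map induced on
$\Z^d/B$.

Passing to a power of $\vp$ replaces $A_1$ by the same power and does not
change $\dir A_1$, so we may now normalize $\vp$ as before. Since
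$G \subseteq B \subseteq \partial\cC$, the subgroup $\dir (A^t|_B)$ lies
between $G$ and $\ker\iota$, and equals $G$ by Lemma \ref{kernel}. Thus
$(\dir A^t)/G \simeq \dir A_1$.
\end{proof}

If $S$ is a tree, then $p = 1$ and $l = 0$, and we recover the following.

\begin{corollary}
If $S$ is a tree, then $\check{H}^1(\T_\vp) \simeq \dir A^t$.
\end{corollary}

\begin{example}
For the Fibonacci substitution (Example \ref{fib}), $S$ is a tree and
$\det A = -1$. Hence $\check{H}^1(\T_\vp) \simeq \Z^2$.
\end{example}

\begin{example}
For the Morse-Thue substitution, $\vp(1) = 12$, $\vp(2) = 21$, the graph
$ER = S$ is a cycle of four edges. If $z^{ab}$ is the word fixed by $\vp^2$
with center $a.b$, then under $H^1(ER) \simeq \Z$,
$$\tau[f] = \sum_{i \in \Z} \left( f(\sigma^i z^{12}) + f(\sigma^i z^{21})
- f(\sigma^i z^{11}) - f(\sigma^i z^{22}) \right).$$
Here $G = 0$ and $\check{H}^1(\T_\vp) \simeq \Z[1/2] \oplus \Z$. The first
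summand is the kernel of this sum, and the second is generated by the
indicator function of the word $12$.
\end{example}

\begin{example}
Take $\vp(1) = 12341$, $\vp(2) = 12$, $\vp(3) = 3423$, $\vp(4) = 42$. The edge
$e_{34}$ is one of two components of $S$, and $ER$ is the disjoint union of
$e_{34}$ and the path $e_{11}, e_{21}, e_{23}$. So $k = p = 2$ and $l = 0$,
and $G$ is generated by $w_1 = (0,0,1,-1)^t$. Completing $w_1$ to a basis with
the first three standard vectors gives
$$\check{H}^1(\T_\vp) \simeq \dir
\begin{pmatrix} 2 & 1 & 1 \\ 1 & 1 & 0 \\ 0 & 2 & 2 \end{pmatrix}.$$
\end{example}

\end{document}
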